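\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\shP}{\#\mathsf{P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\ModP}{\mathsf{Mod}_p\mathsf{P}}
\newcommand{\wESO}{\mathrm{wESO}}
\newcommand{\wISO}{\mathrm{wESO}^{\cong}}
\newcommand{\Sum}{{\textstyle\bigoplus}}
\newcommand{\Prod}{{\textstyle\bigotimes}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
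\newcommand{\can}{\mathrm{can}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\gi}{\mathrm{gi}}

\title{Logical Characterizations of Weighted Complexity Classes\\ without Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Badia, Droste, Noguera and Paul proved that weighted existential second-order logic captures the class $\NP[\cS]$ on ordered structures for every semiring $\cS$, and on all finite structures when $\cS$ is commutative and idempotent. We first show that, among commutative semirings, idempotence is also necessary: a single $\shP$ function of the size of the universe is undefinable over every other commutative semiring.

We then go beyond this limit by letting the second-order sum range over isomorphism classes of expansions. The resulting logic captures $\NP[\cS]$ on all finite structures for every additively regular semiring. This covers all rings and all idempotent semirings, commutative or not. In particular, an isomorphism-invariant function is in $\GapP$ exactly when it is the difference of two numbers of non-isomorphic expansions satisfying first-order sentences. Finally, $\NP[\cS]$ has a logic on all finite structures whenever $1=2a+3b$ is solvable in $\cS$, as it is in the nonnegative reals. Whether $\shP$ has such a logic remains open.
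\end{abstract}

\section{Introduction}

Fagin's theorem~\cite{Fagin} identifies $\NP$ with existential second-order logic. It holds on all finite structures, whereas the characterization of $\mathsf{P}$ by Immerman and Vardi~\cite{Immerman,Vardi} needs a built-in linear order. The reason is that an existential formula can guess an order, and it does not matter how many orders it could have guessed. Gurevich~\cite{Gurevich} made precise what it means for a class to have a logic without order, and for $\mathsf{P}$ the question is still open.

In quantitative computation the number of guesses does matter. A weighted Turing machine~\cite{Damm,Kos} takes its transition weights from a semiring $\cS$, multiplies them along each computation, and adds the results. Polynomial-time machines of this kind define the class $\NP[\cS]$, which specializes to $\NP$, $\shP$, $\GapP$, $\oplus\mathsf{P}$ and several optimization classes. In the matching weighted logics~\cite{DG}, guessing an order on $n$ elements multiplies the value of a formula by $n!$. Accordingly, the characterizations of $\shP$ and $\GapP$ in~\cite{Saluja,Arenas} assume an order. So does the weighted Fagin's theorem of Badia, Droste, Noguera and Paul~\cite{BDNP} for the logic $\wESO[\cS]$, except when $\cS$ is commutative and idempotent. We ask whether this hypothesis is needed, and whether another logic succeeds where $\wESO[\cS]$ fails.

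\medskip\noindent
{\bf Our contribution.} The following results concern all finite structures and use no complexity-theoretic assumption.
\begin{itemize}
\item For commutative $\cS$, the logic $\wESO[\cS]$ captures $\NP[\cS]$ if and only if $\cS$ is idempotent. This holds in each signature separately (Theorem~\ref{thm:exact}).
\item The logic $\wISO[\cS]$, which sums over expansions up to isomorphism, captures $\NP[\cS]$ for every additively regular $\cS$, in particular for every ring and every idempotent semiring (Theorem~\ref{thm:iso}). This gives a Fagin-style characterization of $\GapP$ without order (Corollary~\ref{cor:count}).
\item If $1=2a+3b$ for some $a,b\in S$, then the order-invariant sentences of $\wESO[\cS]$ have an effective syntax, and so $\NP[\cS]$ has a logic (Theorem~\ref{thm:av}).
\end{itemize}

\medskip\noindent
{\bf Related work.} The closest work besides~\cite{BDNP} is that of Goenka and Thakkar~\cite{GT}, on fixed-point logic with second-order quantifiers that count modulo primes. They show that a single prime $p$ does not suffice to capture $\ModP$ on graphs. This already contains the failure of $\wESO[\Z_p]$ on graphs, for a stronger logic and with a polynomial-time counterexample. Our negative result covers every commutative non-idempotent semiring and applies even to bare sets. Both arguments use the fact that, modulo $p$, only the relations fixed by a $p$-group contribute to a count.

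Goenka and Thakkar also compute a canonical copy of a graph with a $\ModP$ oracle, by applying the algorithm of Babai and Luks~\cite{BL} to each coset of a Sylow $p$-subgroup of the symmetric group. This yields a logic for $\ModP$ on graphs, so the existence of a logic for that class is not new here. Their canonical form is not known to be usable inside $\GapP$: eliminating a $\ModP$ oracle there amounts to $\ModP\subseteq\mathsf{SPP}$~\cite{FFK}. We use the same cosets, but for all primes at once, as in the transfer arguments of finite group theory. In place of one canonical copy we obtain a system of weights on the copies whose sum is exactly $1$. To our knowledge, no logic for $\GapP$ on all finite structures was known before.

The weighted Fagin's theorem has been extended in another direction, to inputs that carry semiring values, in~\cite{BDEKNP}. Counting models up to isomorphism is studied in~\cite{Kuzelka}. Our normal form (Lemma~\ref{lem:nf}) has the format of symmetric weighted model counting~\cite{Beame}. Lemma~\ref{lem:res} is close in spirit to Korbel\'a\v{r}'s results on quotients of monoid semirings~\cite{Korbelar}; we need an algorithmic statement and prove it directly.

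\section{Weighted Turing machines}

\begin{Def}[Semirings]
A \emph{semiring} $\cS=\langle S,+,\cdot,0,1\rangle$ consists of a commutative additive monoid and a multiplicative monoid such that both distributive laws hold and $0$ is absorbing. For $k\in\N$ we write $ks$ or $k\cdot s$ for the sum of $k$ copies of $s$. The semiring is
\begin{itemize}
\item \emph{commutative} if its multiplication is commutative,
\item \emph{idempotent} if $1+1=1$,
\item \emph{additively regular} if $1+u+1=1$ for some $u\in S$,
\item \emph{quasi-divisible} if $1=2a+3b$ for some $a,b\in S$.
\end{itemize}
\end{Def}

The last term is borrowed from the theory of commutative monoids~\cite{Wehrung}. Idempotent semirings are additively regular (take $u=0$), and so are rings (take $u=-1$). If $1+u+1=1$, induction on $j$ gives
\begin{equation}\label{eq:reg}
(j+1)\cdot 1+ju=1\qquad(j\in\N).
\end{equation}
The case $j=2$ shows that additively regular semirings are quasi-divisible. The nonnegative rationals and reals are quasi-divisible but not additively regular. The semiring $\N$ is not quasi-divisible.

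\begin{Def}[Weighted Turing machines]
A \emph{weighted Turing machine} over $\cS$ is a nondeterministic Turing machine in which each of the finitely many transitions carries an element of $S$. The weight of a computation is the product of the weights of its transitions, in the order in which they are taken. The \emph{behavior} of the machine maps an input word to the sum of the weights of the accepting computations on it. We consider only machines with finitely many computations on each input.
\end{Def}

A map from words to $S$ is called a \emph{series}.

\section{Some weighted complexity classes}

\begin{Def}
The class $\NP[\cS]$ consists of the behaviors of the weighted Turing machines over $\cS$ whose computations have polynomially bounded length.
\end{Def}

\begin{Exm}[\cite{Damm,Kos}]\label{ex:classes}
The Boolean semiring gives $\NP$, and $\N$ gives $\shP$. The ring $\Z$ gives $\GapP$, the class of differences of $\shP$ functions, and $\Z_q$ gives the $\shP$ functions modulo $q$. Two idempotent noncommutative examples are the finite languages with union and concatenation, which give $\mathsf{NPMV}$, and the binary words (with $-\infty$) under radix maximum and concatenation, which give $\mathsf{MaxP}$.
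\end{Exm}

For a prime $p$, the class $\ModP$ consists of the languages $\{x: p\nmid h(x)\}$ with $h\in\shP$, and $\oplus\mathsf{P}$ is the case $p=2$. The following closure properties are implicit in~\cite{BDNP}.

\begin{Lem}\label{lem:closure}
The class $\NP[\cS]$ contains the constant series and the series $h\cdot1$ for $h\in\shP$. It is closed under pointwise sum and product, and under precomposition with polynomial-time maps. If $f\in\NP[\cS]$ and $q$ is a polynomial, it also contains
\[
x\mapsto\sum_{y\in\{0,1\}^{q(|x|)}}f(x,y)\qquad\text{and}\qquad x\mapsto f(x,1)f(x,2)\cdots f(x,q(|x|)).
\]
\end{Lem}

We shall use three published results.
\begin{itemize}
\item[(F1)] $\GapP$ is closed under subtraction, under precomposition with polynomial-time maps, and under uniform products of polynomially many factors~\cite{FFK}.
\item[(F2)] Graph isomorphism is in $\mathsf{SPP}$, that is, its characteristic function is in $\GapP$~\cite{AK}. Isomorphism of finite structures of a fixed signature reduces to graph isomorphism by a polynomial-time many-one reduction~\cite{Miller}.
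\item[(F3)] There is a polynomial-time algorithm that takes generators of a solvable group $G$ of permutations of $\{1,\dots,N\}$ and a string $x\in\{0,1\}^N$, and returns a string $\can_G(x)$ in the $G$-orbit of $x$. The output is the same for all strings in that orbit~\cite[Section~3]{BL}.
\end{itemize}
We apply (F3) only to $p$-groups. The exponent of its running time does not depend on $p$.

\section{Weighted logics}

Signatures are finite and relational, structures are finite and nonempty, and equality is always available. A structure is \emph{labelled} if its universe is $[n]=\{0,\dots,n-1\}$. We identify it with its code, the concatenated bit tables of its relations (or $0^n$ if the signature is empty). The group $\Sym(n)$ acts on labelled structures of size $n$, and $\sum_{\fB\cong\fA}$ denotes a sum over the distinct labelled copies of $\fA$.

Weighted first-order formulas are given by
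\[
\psi::=\beta\mid s\mid\psi\oplus\psi\mid\psi\otimes\psi\mid\Sum x.\psi\mid\Prod x.\psi,
\]
where $s\in S$ and $\beta$ is a first-order formula, possibly containing relation variables. The value $\sem{\beta}$ is $1$ or $0$ according to the truth of $\beta$. The connectives denote the semiring operations, and the quantifiers denote sums and products over the universe. On an ordered structure, products follow the order. On an unordered one, $\Prod x$ is allowed only if $\cS$ is commutative.

A sentence of $\wESO[\cS]$ has the form $\Sum\bar X.\psi$, where $\bar X$ is a tuple of relation variables and $\psi$ is weighted first-order. Its value in $\fA$ is the sum of $\sem{\psi}(\fA,\bar X)$ over all interpretations of $\bar X$. A sentence over $\tau\cup\{<\}$ is \emph{order-invariant} if its value in $(\fA,<)$ never depends on the choice of the linear order $<$.

\begin{Def}[Sums up to isomorphism]
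A sentence of $\wISO[\cS]$ has the form $\Sum^{\cong}\bar X.\psi$, with $\psi$ weighted first-order. Its value in $\fA$ is
\[
\sum_{O}\ \sem{\psi}(\fA,\bar X_O),
\]
where $O$ ranges over the isomorphism classes of expansions $(\fA,\bar X)$ of $\fA$, and $(\fA,\bar X_O)$ is any member of $O$.

To accommodate noncommutative semirings, $\psi$ may use the quantifier $\Prod^L x$, where $L$ is a binary variable in $\bar X$. It denotes the product taken along $L$ if $L$ is a strict linear order, and $0$ otherwise.
\end{Def}

The value of $\psi$ is invariant under isomorphism, so the choice of $\bar X_O$ is irrelevant. Let $\lin(L)$ be the first-order formula saying that $L$ is a strict linear order. For commutative $\cS$, the formula $\Prod^Lx.\psi$ is equivalent to $\lin(L)\otimes\Prod x.\psi$, so $\Prod^L$ adds nothing.

\begin{Exm}
Over $\Z$, the sentence $\Sum L.\lin(L)$ has value $n!$ in a structure $\fA$ of size $n$, while $\Sum^{\cong}L.\lin(L)$ has value $n!/|\Aut(\fA)|$. If $\beta(X)$ says that $X$ is symmetric and irreflexive, then $\Sum^{\cong}X.\beta(X)$, evaluated in a bare set of size $n$, counts the unlabelled graphs on $n$ vertices.
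\end{Exm}

\begin{Rmk}\label{rmk:agree}
The quantifiers $\Sum^{\cong}$ and $\Sum$ agree on ordered structures, since these have no nontrivial automorphisms. They also agree over idempotent semirings, where repeating a summand has no effect. Thus they agree in both situations treated in~\cite{BDNP}.
\end{Rmk}

\section{Logical characterizations without order}

A series is \emph{invariant} (for $\tau$) if it takes equal values on isomorphic labelled $\tau$-structures. Only invariant series can be defined by sentences without order.

\begin{Def}
A logic \emph{captures} $\NP[\cS]$ over all finite $\tau$-structures if
\begin{itemize}
\item[(1)] every sentence agrees on labelled $\tau$-structures with a series in $\NP[\cS]$, and
\item[(2)] every invariant series in $\NP[\cS]$ agrees on labelled $\tau$-structures with a sentence.
\end{itemize}
It does so \emph{effectively} if its syntax is decidable and, in (1), a machine and a polynomial time bound can be computed from the sentence. Here semiring elements are treated as symbols. We omit $\tau$ when we mean all signatures.
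\end{Def}

Effective capture is the weighted form of Gurevich's notion~\cite{Gurevich}. Our starting point is the following theorem.

\begin{Thm}[Badia, Droste, Noguera, Paul~\cite{BDNP}]\label{thm:BDNP}
Let $\cS$ be a semiring.
\begin{itemize}
\item[(i)] A map from labelled $\tau$-structures to $S$ is the restriction of a series in $\NP[\cS]$ if and only if it has the form $\fB\mapsto\sem{\varphi}(\fB,<)$, where $\varphi$ is a $\wESO[\cS]$-sentence over $\tau\cup\{<\}$ and $<$ is the natural order. Both translations are effective.
\item[(ii)] If $\cS$ is commutative and idempotent, then $\wESO[\cS]$ captures $\NP[\cS]$ over all finite structures.
\end{itemize}
\end{Thm}

Our first result is the converse of (ii). All proofs are in the appendix.

\begin{Thm}[Idempotence is necessary]\label{thm:exact}
There is a function $D\colon\N\to\N$, in $\shP$ on unary inputs, such that the following are equivalent for every commutative semiring $\cS$ and every signature $\tau$:
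\begin{itemize}
\item[(a)] $\cS$ is idempotent;
\item[(b)] $\wESO[\cS]$ captures $\NP[\cS]$ over all finite $\tau$-structures;
\item[(c)] some $\wESO[\cS]$-sentence has value $D(n)\cdot1$ in every $\tau$-structure of size $n$, for all $n\ge1$.
\end{itemize}
\end{Thm}

The proof of (c)$\Rightarrow$(a) has two cases. If the sequence $1,1+1,\dots$ eventually becomes constant, then a sentence that vanishes on one large bare set takes only additively idempotent values on larger ones. Otherwise, the finitely many constants of a sentence determine a prime $p$ modulo which its integer values can be read. On a set of size $p^k$, that residue depends only on the relations fixed by a Sylow $p$-subgroup, and these have descriptions of length polynomial in $k$. A machine with time polynomial in $p^k$ can therefore diagonalize against the sentence.

So beyond the idempotent case the logic has to change. Let $\gi_\cS$ be the series that maps a pair of graphs to $1\in S$ if they are isomorphic, and to $0\in S$ otherwise.

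\begin{Thm}[Weighted Fagin's theorem up to isomorphism]\label{thm:iso}
Let $\cS$ be a semiring, not necessarily commutative.
\begin{itemize}
\item[(i)] If $\cS$ is additively regular, then $\wISO[\cS]$ effectively captures $\NP[\cS]$ over all finite structures.
\item[(ii)] If $\cS$ is quasi-divisible, then every invariant series in $\NP[\cS]$ is definable in $\wISO[\cS]$. Moreover, $\wISO[\cS]$ then captures $\NP[\cS]$ over all finite structures if and only if $\gi_\cS\in\NP[\cS]$.
\end{itemize}
\end{Thm}

A sum over linear orders up to isomorphism visits each labelled copy of the input exactly once. We therefore need weights $w(\fB)$, computable in $\NP[\cS]$, that add up to $1$ on each isomorphism class. For every prime $p$, the cosets of a Sylow $p$-subgroup of $\Sym(n)$ provide nonnegative integer weights whose total is the index of that subgroup. These indices have no common factor, and quasi-divisibility lets us combine them to $1$ (Lemma~\ref{lem:weights}). The same weights allow a machine to count each isomorphism class of expansions once, provided it can test isomorphism.

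\begin{Cor}\label{cor:list}
Over all finite structures:
\begin{itemize}
\item[(1)] $\wISO[\Z]$ captures $\GapP$, and $\wESO[\Z]$ does not.
\item[(2)] For $q\ge2$, $\wISO[\Z_q]$ captures $\NP[\Z_q]$, and $\wESO[\Z_q]$ does not.
\item[(3)] For every idempotent $\cS$, the logic $\wESO[\cS]$ with the products $\Prod^L$ captures $\NP[\cS]$. This includes $\mathsf{NPMV}$ and $\mathsf{MaxP}$.
\end{itemize}
\end{Cor}

For the classical counting classes the weights can be eliminated. Given a first-order sentence $\theta$ over $\tau\cup\{\bar X\}$, let $I_\theta(\fA)$ be the number of isomorphism classes of expansions of $\fA$ that satisfy $\theta$.

\begin{Cor}\label{cor:count}
Let $\tau$ be a signature and $p$ a prime.
\begin{itemize}
\item[(1)] An invariant integer-valued function on $\tau$-structures is in $\GapP$ if and only if it equals $I_\theta-I_{\theta'}$ for some first-order $\theta,\theta'$.
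\item[(2)] An isomorphism-closed class of $\tau$-structures is in $\ModP$ if and only if it equals $\{\fA: p\nmid I_\theta(\fA)\}$ for some first-order $\theta$.
\end{itemize}
\end{Cor}

If we ask only for some logic, no isomorphism test is needed.

\begin{Thm}[Effective syntax for order invariance]\label{thm:av}
Let $\cS$ be quasi-divisible. There is a computable map $\varphi\mapsto\varphi^*$ on $\wESO[\cS]$-sentences over $\tau\cup\{<\}$ such that $\varphi^*$ is always order-invariant, and is equivalent to $\varphi$ whenever $\varphi$ is order-invariant. Interpreting each $\varphi$ as $\varphi^*$ gives a logic that effectively captures $\NP[\cS]$ over all finite structures.
\end{Thm}

We do not know whether the hypotheses on $\cS$ can be dropped. For Theorem~\ref{thm:iso}(i), either answer would settle an open problem of complexity theory.

\begin{Pro}\label{pro:limits}
\begin{itemize}
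\item[(i)] If $\wISO[\N]$ captures $\shP$ over all finite structures, then graph isomorphism is in $\mathsf{UP}$.
\item[(ii)] If finite structures of each signature have a polynomial-time canonical form, and in particular if $\mathsf{P}=\NP$, then $\wISO[\cS]$ captures $\NP[\cS]$ over all finite structures for every semiring $\cS$.
\end{itemize}
\end{Pro}

\section{Conclusions and further work}

Among commutative semirings, the order-free weighted Fagin's theorem holds for $\wESO$ exactly in the idempotent case. Summing up to isomorphism extends it to all additively regular semirings, and all quasi-divisible semirings admit some logic.

The main remaining case is $\N$: does $\shP$ have a logic on all finite structures? Another question is whether $\gi_\cS\in\NP[\cS]$ for the nonnegative rationals, which by Theorem~\ref{thm:iso}(ii) decides whether $\wISO$ captures that class. It would also be interesting to treat the semiring-valued inputs of~\cite{BDEKNP}. Our method does not apply to them directly, because the machines there cannot compare input weights.

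\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
Give weight $1$ to all bookkeeping transitions, and to all transitions of a $\shP$ machine. A constant is produced by one transition. For a sum, branch with exactly one path per summand. For a product, keep a copy of the input and run the machines for the factors one after another. The accepting computations are then the sequences of accepting computations of the factors. By distributivity, their total weight is the product of the behaviors in the given order.
\end{proof}

\subsection*{Idempotence is necessary}

For $c=(c_1,\dots,c_d)\in S^d$ and $e\in\N^d$, write $c^e=c_1^{e_1}\cdots c_d^{e_d}$. For a tuple $\bar Z$ of at least $d$ relations, write $e(\bar Z)=(|Z_1|,\dots,|Z_d|)$. In this part we allow relation variables of arity $0$, which range over the two subsets of $A^0$.

\begin{Lem}\label{lem:nf}
Let $\cS$ be commutative. For every $\wESO[\cS]$-sentence $\varphi$ there are $c\in S^d$ and a first-order sentence $\theta$ over $\tau\cup\{\bar Z\}$ such that, for all $\fA$,
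\[
\sem{\varphi}(\fA)=\sum_{\bar Z:\,(\fA,\bar Z)\models\theta}c^{e(\bar Z)}.
\]
\end{Lem}

\begin{proof}
Let $\varphi=\Sum\bar X.\psi$, with distinct bound variables. Consider the syntax tree of $\psi$, whose leaves are first-order formulas and constants. For a node $\gamma$, let $\bar x_\gamma$ list the variables bound by weighted quantifiers strictly above $\gamma$. Introduce a relation variable $Z_\gamma$ of arity $|\bar x_\gamma|$, and attach a first-order condition to $\gamma$ as follows.
\begin{itemize}
\item If $\gamma$ is a first-order leaf, every tuple in $Z_\gamma$ satisfies $\gamma$.
\item If $\gamma$ is a constant $c_\gamma$, there is no condition.
\item If $\gamma=\alpha\otimes\beta$, then $Z_\alpha=Z_\beta=Z_\gamma$.
\item If $\gamma=\alpha\oplus\beta$, then $Z_\gamma$ is the disjoint union of $Z_\alpha$ and $Z_\beta$.
\item If $\gamma=\Prod y.\alpha$, then $Z_\alpha=Z_\gamma\times A$.
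\item If $\gamma=\Sum y.\alpha$, then $Z_\alpha$ is the graph of a function $Z_\gamma\to A$.
\end{itemize}
Fix $\fA$ and $\bar X$. We claim that for every node $\gamma$ and every $U\subseteq A^{|\bar x_\gamma|}$,
\[
\prod_{\bar a\in U}\sem{\gamma}(\bar a)=\sum\ \prod_{\eta}c_\eta^{|Z_\eta|}.
\]
Here $\eta$ ranges over the constant leaves in the subtree of $\gamma$. The sum ranges over the interpretations of the variables of that subtree which satisfy its conditions and have $Z_\gamma=U$.

The claim is immediate for leaves, and follows from commutativity and induction for $\otimes$ and $\Prod$. For $\oplus$ and $\Sum$ it follows by induction from the identities
\[
\prod_{U}(\alpha+\beta)=\sum_{U=V\sqcup W}\ \prod_V\alpha\prod_W\beta,
\qquad
\prod_{\bar a\in U}\sum_{b\in A}\alpha(\bar a,b)=\sum_{g\colon U\to A}\ \prod_{\bar a\in U}\alpha(\bar a,g(\bar a)).
\]
Let $\theta$ be the conjunction of all the conditions and of $Z_\psi=A^0$. Let $\bar Z$ list first the variables of the constant leaves, then the other $Z_\gamma$ and $\bar X$. Apply the claim at the root and sum over $\bar X$.
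\end{proof}

The next lemma reads integer values modulo a prime. It does not require a homomorphism from $\cS$ to a ring, and in general there is none to a nonzero ring.

\begin{Lem}\label{lem:res}
Let $\cS$ be commutative, with $m\cdot1\ne(m+1)\cdot1$ for all $m\in\N$, and let $c\in S^d$. There are a prime $p$ and a function $\lambda\colon\N^d\to\{0,\dots,p-1\}$, computable in polynomial time on binary inputs, with the following property. For every finite family $(e^{(j)})_j$ in $\N^d$ and every $m\in\N$,
\[
\sum_j c^{e^{(j)}}=m\cdot1\quad\Longrightarrow\quad\sum_j\lambda(e^{(j)})\equiv m\pmod p.
\]
\end{Lem}

\begin{proof}
Let $T$ be the set of those $s\in S$ for which $s+t=m\cdot1$ for some $t\in S$ and $m\in\N$. Adding and multiplying such equations shows that $T$ is a subsemiring. Its ring of differences is nonzero. Indeed, otherwise $1+z=z$ for some $z\in T$, and adding a $t$ with $z+t=m\cdot1$ gives $(m+1)\cdot1=m\cdot1$. Factoring out a maximal ideal, we obtain a semiring homomorphism $h\colon T\to K$ into a field.

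The sets $C=\{e\in\N^d:c^e\in T\}$ and $C'=\{e\in C:h(c^e)\ne0\}$ are submonoids of $\N^d$. Let $\Lambda=C'-C'$ be the subgroup of $\Z^d$ generated by $C'$. The monoid homomorphism $e\mapsto h(c^e)$ from $C'$ to $K^\times$ extends to a group homomorphism $\chi\colon\Lambda\to K^\times$. If $e\in C\cap\Lambda$, then $e+e'=e''$ with $e',e''\in C'$. Hence $h(c^e)h(c^{e'})\ne0$, and so $e\in C'$. Therefore, for all $e\in C$,
\begin{equation}\label{eq:chi}
h(c^e)=\chi(e)\ \text{ if }e\in\Lambda,\qquad h(c^e)=0\ \text{ if }e\notin\Lambda.
\end{equation}

The group $\Lambda$ has a finite basis, so the subring $R$ of $K$ generated by $\chi(\Lambda)$ is finitely generated. A field that is finitely generated as a ring is finite. Hence there is a homomorphism $\rho\colon R\to F$ onto a finite field. Let $p$ be the characteristic of $F$, and choose an $\mathbb{F}_p$-linear map $\mu\colon F\to\mathbb{F}_p$ with $\mu(1)=1$. Put $\lambda(e)=\mu(\rho(\chi(e)))$ for $e\in\Lambda$, and $\lambda(e)=0$ otherwise.

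Suppose that $\sum_jc^{e^{(j)}}=m\cdot1$. Then every $e^{(j)}$ lies in $C$. Applying $h$ and~\eqref{eq:chi} gives $\sum_{j:\,e^{(j)}\in\Lambda}\chi(e^{(j)})=m$ in $R$. Applying $\mu\circ\rho$ gives the congruence.

To compute $\lambda(e)$, solve a linear system to test whether $e\in\Lambda$ and to find the coordinates of $e$ in a fixed basis. The value depends only on these coordinates modulo $|F|-1$, so it can be read from a fixed table.
\end{proof}

\begin{Lem}\label{lem:tree}
Let $\theta$ be a first-order sentence over $\{\bar Z\}$, let $p$ be a prime, and let $\lambda\colon\N^d\to\{0,\dots,p-1\}$ be computable in polynomial time on binary inputs. There is a nondeterministic polynomial-time machine whose number of accepting computations on $1^k$, for $k\ge1$, is congruent modulo $p$ to
\[
\sum_{\bar Z:\,([p^k],\bar Z)\models\theta}\lambda(e(\bar Z)).
\]
\end{Lem}

\begin{proof}
Identify the universe with the set $\Z_p^k$ of words of length $k$. Let $P$ be the group of all permutations $g$ of the form
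\[
g(x)_i=x_i+s(x_1\cdots x_{i-1})\qquad(1\le i\le k),
\]
where $s$ assigns a \emph{shift} in $\Z_p$ to each word of length less than $k$. This is a $p$-group. It permutes the tuples $\bar Z$ that satisfy $\theta$, and it preserves $e(\bar Z)$. Each nontrivial orbit has size divisible by $p$. So we may restrict the sum to the $\bar Z$ fixed by $P$, that is, to relations that are unions of $P$-orbits of tuples. We now describe these orbits.

Given a tuple $\bar a=(a_1,\dots,a_j)$ of points, call a word \emph{occupied} if it is a prefix of some $a_i$. The \emph{cells} of $\bar a$ are the singletons $\{a_i\}$ and the sets $v\Z_p^{k-|v|}$, where $v$ is unoccupied and all proper prefixes of $v$ are occupied. The cells partition the universe, and there are at most $j+jkp+1$ of them. An element of $P$ fixes $\bar a$ pointwise exactly when its shifts vanish on the occupied words. Such an element preserves each cell. The remaining shifts are arbitrary, so the stabilizer of $\bar a$ is transitive on each cell. Thus the cells are the orbits of this stabilizer.

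Represent the cell $v\Z_p^{k-|v|}$ by the point $v0\cdots0$. Choosing cell representatives one coordinate at a time lists exactly one member of each $P$-orbit of $j$-tuples. For fixed $j$ this takes time $k^{O(1)}$. The size of the orbit is the product of the sizes of the chosen cells.

For points $x\ne y$, let $\delta(x,y)=(i,y_i-x_i)$, where $i$ is the first position at which they differ, and let $\delta(x,x)=\bot$. (This colouring also appears in~\cite{GT}.) The group $P$ preserves $\delta$. Given $\bar a$, the values $\delta(a_1,y),\dots,\delta(a_j,y)$ determine the cell of $y$: either one of them is $\bot$, or one with the largest position determines the word $v$. By induction on the length, two tuples lie in the same orbit exactly when they have the same matrix of $\delta$-values. This can be tested in time $k^{O(1)}$.

The machine lists the orbits for each arity occurring in $\bar Z$ and guesses one membership bit per variable and orbit. In this way it produces each fixed $\bar Z$ exactly once. It computes $e(\bar Z)$ in binary from the orbit sizes. It then evaluates $\theta$, letting each quantifier range only over the cell representatives for the tuple of points assigned so far. This is correct because the stabilizer of that tuple consists of automorphisms of $([p^k],\bar Z)$. If $\theta$ holds, the machine accepts on exactly $\lambda(e(\bar Z))$ paths, and otherwise it rejects. Since $\theta$ and $p$ are fixed, the running time is $k^{O(1)}$.
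\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix a standard enumeration $\mathcal M_0,\mathcal M_1,\dots$ of the nondeterministic one-tape Turing machines, in which $\mathcal M_i$ is read off from the binary expansion of $i$. Suppose that $n=p^k$ with $p$ prime and $k\ge1$, and let $2^i$ be the largest power of $2$ dividing $k$. Define
\[
D(n)=1+\text{the number of accepting computations of $\mathcal M_i$ on $1^k$ of length at most $n$}.
\]
For all other $n$ put $D(n)=0$. Step-by-step simulation shows that $1^n\mapsto D(n)$ is in $\shP$. The value $0$ occurs infinitely often. So does the value $1$, because some $\mathcal M_i$ never accepts.

The implication (a)$\Rightarrow$(b) is Theorem~\ref{thm:BDNP}(ii), and (b)$\Rightarrow$(c) follows from Lemma~\ref{lem:closure}. Assume (c). Apply Lemma~\ref{lem:nf} to the sentence and evaluate it in the $\tau$-structure on $[n]$ whose relations are all empty. After replacing the $\tau$-atoms of $\theta$ by \emph{false}, we obtain
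\begin{equation}\label{eq:D}
D(n)\cdot1=\sum_{\bar Z:\,([n],\bar Z)\models\theta}c^{e(\bar Z)}\qquad(n\ge1).
\end{equation}

\emph{Case 1: $m\cdot1\ne(m+1)\cdot1$ for all $m$.} Take $p$ and $\lambda$ from Lemma~\ref{lem:res}. Let $\mathcal M_i$ be a machine as in Lemma~\ref{lem:tree}, and let $g(k)$ be its number of accepting computations on $1^k$. By~\eqref{eq:D} and the two lemmas, $D(p^k)\equiv g(k)\pmod p$ for all $k\ge1$. Choose an odd multiple $k$ of $2^i$ so large that $\mathcal M_i$ halts on $1^k$ within $p^k$ steps. Then $D(p^k)=1+g(k)$, a contradiction. So this case does not occur.

\emph{Case 2: $m\cdot1=(m+1)\cdot1$ for some $m$.} We may take $m\ge1$. Then $js=ms$ for all $j\ge m$ and $s\in S$. Moreover, $x+y=0$ implies $x=0$, because $0=mx+my=x+mx+my=x$.

Let $r$ bound the arities in $\bar Z$, and let $n\ge\max(5,m,r+2)$. We claim that every $\Sym(n)$-orbit of tuples $\bar Z$ has size $1$ or at least $m$. On an orbit of size less than $m\le n$, the group $\Sym(n)$ acts with a nontrivial kernel, and this kernel contains the alternating group. Since $n\ge r+2$, the alternating group has the same orbits as $\Sym(n)$ on tuples of length at most $r$. Hence the members of the orbit are fixed by $\Sym(n)$, which proves the claim. Each orbit of size at least $m$ contributes a term $ms$ to~\eqref{eq:D}. The total contribution $s_n$ of these orbits therefore satisfies $s_n+s_n=s_n$.

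In a fixed tuple $\bar Z$, each relation is a union of equality types. So the fixed tuples are the $\bar Z_t(n)$, where $t$ ranges over a finite set of choices of equality types that does not depend on $n$. For each $t$, the statement $([n],\bar Z_t(n))\models\theta$ is expressed by a first-order sentence of pure equality, so its truth value is constant for large $n$. Thus there are a finite set $J$ and a number $N$ such that
\[
D(n)\cdot1=s_n+\sum_{t\in J}c^{e(\bar Z_t(n))}\qquad(n\ge N).
\]
Choose $n_0\ge N$ with $D(n_0)=0$. Then $c^{e(\bar Z_t(n_0))}=0$ for every $t\in J$. Each coordinate of $e(\bar Z_t(n))$ is nondecreasing in $n$, so these monomials also vanish for all $n\ge n_0$. Now choose $n\ge n_0$ with $D(n)=1$. Then $1=s_n$, and hence $1+1=1$.
\end{proof}

\subsection*{Weights on isomorphism classes}

\begin{Lem}\label{lem:weights}
Let $\cS$ be quasi-divisible and let $\sigma$ be a signature. There is a series $\omega\in\NP[\cS]$, on pairs of labelled $\sigma$-structures of the same size, such that
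\begin{itemize}
\item[(a)] $\omega(\fA,\fB)=0$ if $\fA\not\cong\fB$;
\item[(b)] $\omega(\fA,\fB)=\omega(\fA',\fB)$ if $\fA\cong\fA'$;
\item[(c)] $\sum_{\fB}\omega(\fA,\fB)=1$ for every $\fA$.
\end{itemize}
A machine for $\omega$ can be computed from $\sigma$. Consequently, the series $w(\fB)=\omega(\fB,\fB)$ belongs to $\NP[\cS]$ and satisfies
\begin{equation}\label{eq:unity}
\sum_{\fB\cong\fA}w(\fB)=1\qquad\text{for every }\fA.
\end{equation}
\end{Lem}

\begin{proof}
Let $n$ be the size of the structures. Throughout, $p$ ranges over the primes up to $n+1$.

\emph{Step 1: one prime.} Split $[n]$ into consecutive blocks whose sizes are powers of $p$, following the base-$p$ expansion of $n$. On each block take the group used in the proof of Lemma~\ref{lem:tree}. The direct product $P$ of these groups is the standard Sylow $p$-subgroup of $\Sym(n)$. It is generated by the single shifts, which can be listed in time polynomial in $n$. Its index $m_p=n!/|P|$ is not divisible by $p$.

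The group $P$ permutes the positions of the code of a labelled structure. So (F3) gives a polynomial-time map $\can_P$ that selects one member of each $P$-orbit of labelled structures. The structure $\can_P(g\fA)$ depends only on $\fA$ and the right coset $Pg$. Following~\cite{GT}, we count cosets:
\[
t_p(\fA,\fB)=\bigl|\{Pg:\ g\in\Sym(n),\ \can_P(g\fA)=\fB\}\bigr|.
\]
This is a $\shP$ function of $(p,\fA,\fB)$. To see this, send $g$ to the image $<_g$ of the natural order under $g$. This identifies the cosets $Pg$ with the $P$-orbits of linear orders on $[n]$. So each coset contains exactly one $g$ for which $<_g$ is fixed by $\can_P$, and a machine can guess that $g$ and verify it.

Clearly $t_p(\fA,\fB)=0$ if $\fA\not\cong\fB$, and $\sum_\fB t_p(\fA,\fB)=m_p$. For $h\in\Sym(n)$ the map $Pg\mapsto Pgh$ permutes the cosets, so $t_p(h\fA,\fB)=t_p(\fA,\fB)$.

\emph{Step 2: combining the indices.} A prime $q$ that divides all the $m_p$ divides $n!$. Then $q\le n$ and $q\mid m_q$, which is false. So the $m_p$ have greatest common divisor $1$, and Euclid's algorithm finds, in time polynomial in $n$, integers $x_p$ with $\sum_px_pm_p=1$.

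Put $\ell=3n^2$, so that $2^\ell\ge n(n!)^2$. Let $N\ge2^\ell$ be an integer. For odd $p$, let $y_p(N)\in\{0,\dots,m_2-1\}$ be the residue of $Nx_p$ modulo $m_2$. The number $N-\sum_{p\ne2}y_p(N)m_p$ is divisible by $m_2$. It is nonnegative, because the sum has at most $n$ terms, each at most $(n!)^2$. Let $y_2(N)$ be its quotient by $m_2$. Then
\begin{equation}\label{eq:coin}
N=\sum_py_p(N)\,m_p,\qquad y_p(N)\in\N,
\end{equation}
and the $y_p(N)$ are computable in time polynomial in $n$ and $\log N$.

\emph{Step 3: passing to $\cS$.} Let $1=2a+3b$. For a word $v\in\{0,1\}^\ell$, let $s_v\in S$ be the product obtained by replacing each letter $0$ by $a$ and each letter $1$ by $b$. Let $N_v\in\N$ be the product obtained by replacing them by $2$ and $3$. Then $N_v\ge2^\ell$. Distributivity alone gives $\sum_vN_vs_v=(2a+3b)^\ell=1$. Define
\[
\omega(\fA,\fB)=\sum_p\ \sum_{v\in\{0,1\}^\ell}\bigl(t_p(\fA,\fB)\,y_p(N_v)\bigr)\,s_v.
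\]
The integer coefficient is a $\shP$ function, so $\omega\in\NP[\cS]$ by Lemma~\ref{lem:closure}. The construction is uniform in $\sigma$. Properties (a) and (b) are inherited from the $t_p$. By~\eqref{eq:coin},
\[
\sum_\fB\omega(\fA,\fB)=\sum_v\Bigl(\sum_pm_p\,y_p(N_v)\Bigr)s_v=\sum_vN_vs_v=1,
\]
which is (c). Finally, (b) gives $w(\fB)=\omega(\fA,\fB)$ for $\fB\cong\fA$, so~\eqref{eq:unity} follows from (a) and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:av}]
For $f\in\NP[\cS]$ put $f^*(\fA)=\sum_\fB\omega(\fA,\fB)f(\fB)$. This series is in $\NP[\cS]$ by Lemma~\ref{lem:closure}, and it is invariant by Lemma~\ref{lem:weights}(b). If $f$ is invariant, then (a) and (c) give $f^*(\fA)=\bigl(\sum_\fB\omega(\fA,\fB)\bigr)f(\fA)=f(\fA)$.

A sentence $\varphi$ is order-invariant exactly when the series $f(\fB)=\sem{\varphi}(\fB,<)$ is invariant. Using Theorem~\ref{thm:BDNP}(i), pass from $\varphi$ to a machine for $f$, then to a machine for $f^*$, and then to a sentence $\varphi^*$. Each step is effective, and $\varphi^*$ has the stated properties. Every $\varphi^*$ defines a series in $\NP[\cS]$. Every invariant series in $\NP[\cS]$ is defined by an order-invariant $\varphi$, and hence by $\varphi^*$.
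\end{proof}

\subsection*{Sums up to isomorphism}

\begin{Lem}\label{lem:gi}
If $\cS$ is additively regular, then $\gi_\cS\in\NP[\cS]$.
\end{Lem}

\begin{proof}
Let $G$ be a graph on $[n]$ and let $\pi\in\Sym(n)$. Put $\varepsilon(G,\pi)=1$ if $\pi$ is the lexicographically least isomorphism from $G$ to $\pi G$, and $\varepsilon(G,\pi)=0$ otherwise.

The value is $0$ exactly when, for some $i\in[n]$ and some $j<\pi(i)$ outside $\{\pi(0),\dots,\pi(i-1)\}$, an isomorphism from $G$ to $\pi G$ maps $(0,\dots,i)$ to $(\pi(0),\dots,\pi(i-1),j)$. For given $i$ and $j$ this is an isomorphism test between two structures with two binary relations: mark each of the two tuples by a reflexive linear order on its entries. By (F2), the characteristic function $\iota(G,\pi,i,j)$ of this test is in $\GapP$. By (F1), so is $\varepsilon=\prod_{i,j}(1-\iota)$. Write $\varepsilon=\varepsilon^+-\varepsilon^-$ with $\varepsilon^+,\varepsilon^-\in\shP$.

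Let $1+u+1=1$, and consider the series
\[
(G,H)\mapsto\sum_{\pi:\,\pi G=H}\bigl(\varepsilon^+(G,\pi)\cdot1+\varepsilon^-(G,\pi)\cdot u\bigr).
\]
It belongs to $\NP[\cS]$ by Lemma~\ref{lem:closure}. If $G\not\cong H$, the sum is empty and its value is $0$. If $G\cong H$, exactly one $\pi$ in the sum has $\varepsilon(G,\pi)=1$. The value is then $(j+1)\cdot1+ju$ for some $j\in\N$, which is $1$ by~\eqref{eq:reg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
We begin with (ii), so let $\cS$ be quasi-divisible.

\emph{From machines to sentences.} Let $f\in\NP[\cS]$ be invariant for $\tau$, and take $w$ from Lemma~\ref{lem:weights}. Then $wf\in\NP[\cS]$. By Theorem~\ref{thm:BDNP}(i), there is a sentence $\Sum\bar Y.\psi$ with value $w(\fB)f(\fB)$ in $(\fB,<)$ for each labelled $\fB$. Obtain $\psi^L$ from $\psi$ by replacing $<$ with a new variable $L$, and each $\Prod x$ with $\Prod^Lx$. Put
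\[
\varphi=\Sum^{\cong}L\bar Y.\bigl(\lin(L)\otimes\psi^L\bigr).
\]
An expansion $(\fA,L,\bar Y)$ in which $L$ is a linear order is isomorphic to exactly one structure $(\fB,<,\bar Y')$ with $\fB$ labelled and $<$ the natural order. Every such structure with $\fB\cong\fA$ arises in this way. Hence, by~\eqref{eq:unity},
\begin{equation}\label{eq:copies}
\sem{\varphi}(\fA)=\sum_{\fB\cong\fA}\ \sum_{\bar Y'}\sem{\psi}(\fB,<,\bar Y')=\sum_{\fB\cong\fA}w(\fB)f(\fB)=f(\fA).
\end{equation}

\emph{From sentences to machines.} Assume that $\gi_\cS\in\NP[\cS]$. By the reduction in (F2), $\NP[\cS]$ contains the series $\kappa$ on pairs of $\tau$-structures that has value $1$ on isomorphic pairs and $0$ on the others.

Let $\varphi=\Sum^{\cong}\bar X.\psi$ and $\sigma=\tau\cup\{\bar X\}$. The map $\fC\mapsto\sem{\psi}(\fC)$ on labelled $\sigma$-structures is in $\NP[\cS]$. This follows from Lemma~\ref{lem:closure} by induction on $\psi$, with the values of the free variables as part of the input. For $\Prod^Lx$, the machine first checks $\lin(L)$ and then takes the factors in the order $L$.

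Take $w$ from Lemma~\ref{lem:weights} for the signature $\sigma$. We claim that
\[
\sem{\varphi}(\fA)=\sum_{\fC}\kappa(\fA,\fC|_\tau)\,w(\fC)\,\sem{\psi}(\fC),
\]
where $\fC$ ranges over the labelled $\sigma$-structures of the same size as $\fA$, and $\fC|_\tau$ is the reduct to $\tau$. The isomorphism classes of those $\fC$ with $\fC|_\tau\cong\fA$ correspond bijectively to the isomorphism classes of expansions of $\fA$. On each class $\sem{\psi}$ is constant, and the weights $w$ add up to $1$. This proves the claim. The right-hand side is in $\NP[\cS]$ by Lemma~\ref{lem:closure}, and a machine for it can be computed from $\varphi$.

\emph{Necessity of $\gi_\cS\in\NP[\cS]$.} Given graphs $G$ and $H$, let $\fA$ be their disjoint union, with a unary predicate marking the vertices of $G$. Let the first-order formula $\beta(X)$ say that $X$ is the graph of an isomorphism from the marked part to the unmarked part. The group $\Aut(\fA)=\Aut(G)\times\Aut(H)$ acts transitively on these isomorphisms, if there are any. So $\Sum^{\cong}X.\beta(X)$ has value $\gi_\cS(G,H)$ in $\fA$. If the logic captures $\NP[\cS]$, it follows that $\gi_\cS\in\NP[\cS]$.

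This proves (ii). Additively regular semirings are quasi-divisible, so (i) follows from (ii), Lemma~\ref{lem:gi}, and the effectiveness of the translation just given.
\end{proof}

Corollary~\ref{cor:list} follows at once from Theorems~\ref{thm:exact} and~\ref{thm:iso}, Example~\ref{ex:classes} and Remark~\ref{rmk:agree}.

\begin{proof}[Proof of Corollary~\ref{cor:count}]
By Theorem~\ref{thm:iso}(i) for $\Z$, each $I_\theta$ is in $\GapP$. If $I_\theta=h-h'$ with $h,h'\in\shP$, then $I_\theta$ is congruent modulo $p$ to the $\shP$ function $h+(p-1)h'$. This gives both ``if'' directions.

For the converses we use the theorem of Saluja, Subrahmanyam and Thakur~\cite{Saluja}: on ordered structures, each $h\in\shP$ counts the assignments to the free variables that satisfy some first-order formula. Replace the free first-order variables by singleton sets, replace $<$ by $L$, and add the conjunct $\lin(L)$. The bijection used for~\eqref{eq:copies} shows that the resulting sentence $\theta_h$ satisfies
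\[
I_{\theta_h}(\fA)=\sum_{\fB\cong\fA}h(\fB).
\]
Let $w\in\GapP$ be given by Lemma~\ref{lem:weights} for $\Z$.

For (1), let $f\in\GapP$ be invariant, and write $wf=h-h'$ with $h,h'\in\shP$. Then $I_{\theta_h}-I_{\theta_{h'}}=f$ by~\eqref{eq:unity}.

For (2), let the class be $\{\fA:p\nmid f(\fA)\}$ with $f\in\shP$. Modulo $p$, the function $f^{p-1}$ is the characteristic function of the class, and so it is invariant. Choose $h\in\shP$ congruent modulo $p$ to the $\GapP$ function $wf^{p-1}$. Then $I_{\theta_h}\equiv f^{p-1}\pmod p$ by~\eqref{eq:unity}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:limits}]
(i) The necessity argument in the proof of Theorem~\ref{thm:iso} works for any semiring. For $\N$ it puts the characteristic function of graph isomorphism in $\shP$, which means that the problem is in $\mathsf{UP}$.

(ii) Let $w(\fB)$ be $1$ if $\fB$ is its own canonical form, and $0$ otherwise. Compute $\kappa$ by comparing canonical forms. Both series are in $\NP[\cS]$, and~\eqref{eq:unity} holds. The two translations in the proof of Theorem~\ref{thm:iso} use nothing else about $\cS$. If $\mathsf{P}=\NP$, the lexicographically least labelled copy is a polynomial-time canonical form.
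\end{proof}

\begin{thebibliography}{99}

\bibitem{Arenas}
Marcelo Arenas, Martin Mu\~noz, and Cristian Riveros. Descriptive complexity for counting complexity classes, \emph{Logical Methods in Computer Science} 16(1), 2020.

\bibitem{AK}
Vikraman Arvind and Piyush P. Kurur. Graph isomorphism is in SPP, \emph{Information and Computation} 204(5):835--852, 2006.

\bibitem{BL}
L\'aszl\'o Babai and Eugene M. Luks. Canonical labeling of graphs, \emph{Proceedings of STOC 1983}, pp.\ 171--183.

\bibitem{BDEKNP}
Guillermo Badia, Manfred Droste, Thomas Eiter, Rafael Kiesel, Carles Noguera, and Erik Paul. Fagin's theorem for semiring Turing machines, arXiv:2507.18375, 2025.

\bibitem{BDNP}
Guillermo Badia, Manfred Droste, Carles Noguera, and Erik Paul. Logical characterizations of weighted complexity classes, \emph{Proceedings of MFCS 2024}; arXiv:2404.17784.

\bibitem{Beame}
Paul Beame, Guy Van den Broeck, Eric Gribkoff, and Dan Suciu. Symmetric weighted first-order model counting, \emph{Proceedings of PODS 2015}; arXiv:1412.1505.

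\bibitem{Damm}
Carsten Damm, Markus Holzer, and Pierre McKenzie. The complexity of tensor calculus, \emph{Computational Complexity} 11:54--89, 2002.

\bibitem{DG}
Manfred Droste and Paul Gastin. Weighted automata and weighted logics, \emph{Theoretical Computer Science} 380:69--86, 2007.

\bibitem{Fagin}
Ronald Fagin. Generalized first-order spectra and polynomial-time recognizable sets, \emph{Complexity of Computation}, SIAM--AMS Proceedings 7:43--73, 1974.

\bibitem{FFK}
Stephen A. Fenner, Lance J. Fortnow, and Stuart A. Kurtz. Gap-definable counting classes, \emph{Journal of Computer and System Sciences} 48(1):116--148, 1994.

\bibitem{GT}
Vaani Goenka and Aalok Thakkar. Two primes suffice for definable graph canonisation, arXiv:2611.29358, 2026.

\bibitem{Gurevich}
Yuri Gurevich. Logic and the challenge of computer science, in Egon B\"orger (editor), \emph{Current Trends in Theoretical Computer Science}, pp.\ 1--57, Computer Science Press, 1988.

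\bibitem{Immerman}
Neil Immerman. Relational queries computable in polynomial time, \emph{Information and Control} 68:86--104, 1986.

\bibitem{Korbelar}
Miroslav Korbel\'a\v{r}. Torsion factors of commutative monoid semirings, arXiv:2401.11602, 2024.

\bibitem{Kos}
Peter Kostol\'anyi. Weighted automata and logics meet computational complexity, arXiv:2312.10810, 2023.

\bibitem{Kuzelka}
Ond\v{r}ej Ku\v{z}elka. Unary functions, automorphisms, and unlabeled first-order model counting, arXiv:2608.30580, 2026.

\bibitem{Miller}
Gary L. Miller. Graph isomorphism, general remarks, \emph{Journal of Computer and System Sciences} 18(2):128--142, 1979.

\bibitem{Saluja}
Sanjeev Saluja, K. V. Subrahmanyam, and Madhukar N. Thakur. Descriptive complexity of \#P functions, \emph{Journal of Computer and System Sciences} 50(3):493--505, 1995.

\bibitem{Vardi}
Moshe Vardi. The complexity of relational query languages, \emph{Proceedings of STOC 1982}, pp.\ 137--146.

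\bibitem{Wehrung}
Friedrich Wehrung. Embedding simple commutative monoids into simple refinement monoids, \emph{Semigroup Forum} 56:104--129, 1998; arXiv:math/0503155.

\end{thebibliography}
\end{document}
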